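\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Res}{Res}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\begin{document}

\title{\bf Bi-Hamiltonian representation of integrable systems beyond the St\"ackel case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\l aszak proved that a system whose separation relations are affine in the integrals lifts to a bi-Hamiltonian system of Gel'fand--Zakharevich type. We show that neither the affine form nor the existence of separation coordinates is needed. Every quasi-bi-Hamiltonian chain without critical points has a unique lift of the same type, provided that the data are analytic, or that they are smooth and the recursion operator has real spectrum. Arbitrary Jordan blocks and collisions of eigenvalues are allowed. In the smooth case real spectrum is also necessary for every choice of integrals to lift. In the analytic case the lift extends over critical sets of complex codimension at least two, hence over all non-degenerate singularities. This extension fails in codimension one and for smooth systems.
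\end{abstract}

\section{Introduction}

Separation of variables reduces the Hamilton--Jacobi equations of an integrable system to ordinary differential equations. In Sklyanin's formulation \cite{Sk} it rests on $n$ separation relations, each of which links one pair of canonical coordinates with the $n$ integrals. St\"ackel systems are those for which the relations are affine in the integrals.

The bi-Hamiltonian theory describes separability by a second Poisson tensor. Falqui and Pedroni \cite{FP} showed that, when the recursion operator has $n$ distinct eigenvalues, separability in the associated coordinates is equivalent to involution with respect to both tensors. They also showed that such systems arise by projection from the bi-Hamiltonian chains of Gel'fand and Zakharevich (GZ) \cite{GZ}.

The inverse problem is to recover a GZ system from its projection. It was solved for the Benenti class in \cite{IMM,CST}, and by B\l aszak \cite{B} for all St\"ackel systems. Further Poisson tensors for special separation curves were found in \cite{MB,BM}. To our knowledge, \cite{B} remains the most general existence theorem. It requires affine relations, whereas those of Hitchin systems of type $D$, for instance, are quadratic in the natural integrals \cite{BS}. It also requires separation coordinates, and so leaves out Jordan blocks, which are central to the recent non-diagonal theory \cite{BKM2}.

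In the present paper we solve the inverse problem for an arbitrary compatible pair with one nondegenerate member. The only structural assumption is the recursion relation that every projected GZ system satisfies. Theorem 1 gives existence and uniqueness of the lift, Theorem 2 shows that its spectral hypothesis is sharp, and Theorem 3 treats critical points of the integrals.

In \cite{B} the lifted integrals are affine in the Casimirs. In general they solve a nonlinear Cauchy problem which, for real spectrum, is only weakly hyperbolic. We solve it by reducing a closed two-form on a family of curves in the phase space. The form is a residue in the pencil parameter, an idea borrowed from twistor theory \cite{HKLR} and from Krichever and Phong \cite{KP}.

\section{Separable systems and quasi-bi-Hamiltonian chains}

Let $M$ be a $2n$-dimensional manifold with a nondegenerate Poisson tensor $\Pi_0$. Let $H=(H_1,\dots,H_n)^T$ be functions in involution, independent on a dense set. A point is \emph{regular} if $dH$ has rank $n$ there, and \emph{critical} otherwise. The system is \emph{separable} in canonical coordinates $(\lambda_i,\mu_i)$ if
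\begin{equation}\label{sep}
\varphi_i(\lambda_i,\mu_i,H_1,\dots,H_n)=0,\quad i=1,\dots,n,\qquad
\det\left[\partial\varphi_i/\partial H_j\right]\ne0 .
\end{equation}
It is then in involution with respect to both tensors
\begin{equation}\label{std}
\Pi_0=\begin{pmatrix}0&I\\-I&0\end{pmatrix},\qquad
\Pi_1=\begin{pmatrix}0&\Lambda\\-\Lambda&0\end{pmatrix},\qquad
\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n).
\end{equation}

From now on $\Pi_1$ is \emph{any} Poisson tensor compatible with $\Pi_0$, and $H$ is in \emph{bi-involution}, that is, in involution for both. Let $N=\Pi_1\Pi_0^{-1}$ be the recursion operator and $\omega=\Pi_0^{-1}$ the symplectic form. Wherever $\lambda-N$ is invertible, the two-form
\begin{equation}\label{oml}
\omega_\lambda(u,v)=\omega\big((\lambda-N)^{-1}u,v\big)
\end{equation}
is closed, because it is the inverse of the Poisson tensor $\lambda\Pi_0-\Pi_1$.

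At regular points, bi-involution means that $\ker dH$ is Lagrangian and $N$-invariant. Hence there is a unique \emph{control matrix} $F$ with
\begin{equation}\label{control}
N^*dH=F\,dH,\qquad \det(\lambda-N)=\det(\lambda-F)^2 .
\end{equation}
The second equality holds because $\omega$ makes $N|_{\ker dH}$ dual to the operator induced on $TM/\ker dH$.

Fix a partition $n=n_1+\dots+n_m$ and label the integrals $H_i^{(k)}$, $1\le i\le n_k$. We call $H$ a \emph{quasi-bi-Hamiltonian chain of type} $(n_1,\dots,n_m)$ if, at regular points,
\begin{equation}\label{chain}
\Pi_1dH_i^{(k)}=\Pi_0dH_{i+1}^{(k)}+\sum_{l=1}^mF_i^{k,l}\,\Pi_0dH_1^{(l)},\qquad H^{(k)}_{n_k+1}=0,
\end{equation}
for some functions $F_i^{k,l}$. No condition is imposed on these functions. In particular we do not assume the identity $N^*dF=F\,dF$, which characterizes St\"ackel systems \cite{FP} and on which the proof in \cite{B} depends.

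Define a constant $n\times n$ matrix $J$ and a constant $n\times m$ matrix $E$ by
\[
(Ja)_i^{(k)}=a_{i+1}^{(k)},\qquad (Ec)_i^{(k)}=\delta_{i1}c_k ,
\]
where $a^{(k)}_{n_k+1}=0$. Then $JE=0$ and $E^TE=I$, and (\ref{chain}) reads
\begin{equation}\label{chainm}
F(I-EE^T)=J .
\end{equation}
For the partition $(1,\dots,1)$ we have $J=0$ and $E=I$. Thus \emph{every} system in bi-involution is a chain of this type.

For the pair (\ref{std}), chains of any type come from relations
\begin{equation}\label{block}
\varphi_i\big(\lambda_i,\mu_i,H^{(1)}(\lambda_i),\dots,H^{(m)}(\lambda_i)\big)=0,\qquad
H^{(k)}(\lambda)=\sum_{j=1}^{n_k}H_j^{(k)}\lambda^{n_k-j},
\end{equation}
with invertible Jacobian in $H$ (see Proposition 2). The classes of \cite{B} are those with $\varphi_i$ affine in its last $m$ arguments.

\section{Bi-Hamiltonian property of quasi-bi-Hamiltonian chains}

Let $\mathcal M$ be a neighbourhood of $M\times\{0\}$ in $M\times\R^m$, with points $(x,c)$. A \emph{lift} of $H$ of type $(n_1,\dots,n_m)$ consists of compatible Poisson tensors $\pi_0,\pi_1$ and functions $h=(h_i^{(k)})$ on $\mathcal M$ such that:
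\begin{itemize}
\item[(L1)] the projection $\mathcal M\to M$ maps $\pi_0$ to $\Pi_0$ and $\pi_1$ to $\Pi_1$;
\item[(L2)] the polynomials $h^{(k)}(\lambda)=c_k\lambda^{n_k}+\sum_{i=1}^{n_k}h_i^{(k)}\lambda^{n_k-i}$ are Casimirs of the pencil $\pi_\lambda=\pi_1-\lambda\pi_0$;
\item[(L3)] $h(x,0)=H(x)$.
\end{itemize}
With $h_0^{(k)}=c_k$ and $h^{(k)}_{n_k+1}=0$, condition (L2) is the GZ system
\begin{equation}\label{gz}
\pi_0dc_k=0,\qquad \pi_1dh_i^{(k)}=\pi_0dh_{i+1}^{(k)},\quad i=0,\dots,n_k .
\end{equation}
Lifts that agree near $M\times\{0\}$ are identified. In the holomorphic setting $\R^m$ is replaced by $\C^m$. The prescribed tensor $\Pi_1$ in (L1) is essential: it carries the separation coordinates, and for $\Pi_1=0$ any integrable system has the trivial lift $h=H$ with $m=n$.

\begin{theorem}
Let $H$ be in bi-involution and have no critical points. Assume that either
\begin{itemize}
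\item[(a)] the data are $C^\infty$ and all eigenvalues of $N$ are real, or
\item[(b)] the data are real analytic or holomorphic.
\end{itemize}
Then $H$ has a lift of type $(n_1,\dots,n_m)$, of the same regularity, if and only if it is a quasi-bi-Hamiltonian chain of that type. The lift is unique. In particular, $H$ always has a lift of type $(1,\dots,1)$.
\end{theorem}

\begin{theorem}
Let the data be $C^\infty$, with $H$ in bi-involution and without critical points. The system $\phi\circ H$ has a smooth lift for every diffeomorphism $\phi$ of $\R^n$ if and only if all eigenvalues of $N$ are real.
\end{theorem}

\begin{theorem}
Let $H$ be a real analytic or holomorphic quasi-bi-Hamiltonian chain. Suppose that, near each point, the complex zero set of the $n\times n$ minors of $dH$ has codimension at least two. Then $H$ has a unique analytic lift of the same type near all of $M\times\{0\}$, critical points included.
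\end{theorem}

Theorem 3 covers all non-degenerate singularities. Near such a point the complexified map $H$ equals $(q_1p_1,\dots,q_sp_s,p_{s+1},\dots,p_n)$, up to local coordinate changes in source and target \cite{Vey,Ito}. Its critical set is the union of the subspaces $q_i=p_i=0$, $i\le s$.

\subsection*{The equation of the lift}

Write $d_xh$ for the differential at fixed $c$, and $h_c$ for the $n\times m$ matrix $\partial h/\partial c$. Put $Z_k=\partial/\partial c_k$ and $X_i^{(k)}=\Pi_0d_xh_i^{(k)}$. Our convention is $(X\wedge Z)\alpha=\alpha(Z)X-\alpha(X)Z$.

\begin{proposition}
Functions $h$ satisfying (L3) belong to a lift if and only if they are in $\Pi_0$-involution for each fixed $c$ and
\begin{equation}\label{E}
N^*d_xh=(J-h_cE^T)\,d_xh .
\end{equation}
The tensors of the lift are then
\begin{equation}\label{pi}
\pi_0=\Pi_0,\qquad \pi_1=\Pi_1+\sum_{k=1}^mX_1^{(k)}\wedge Z_k .
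\end{equation}
Wherever $d_xh$ has rank $n$, the tensor $\pi_\lambda$ has rank $2n$ for all $\lambda\in\C$.
\end{proposition}

Formula (\ref{pi}) has the same form as in \cite{B}.

\begin{proof}
In a lift, (L1) fixes the brackets of functions of $x$. The relations $\pi_0dc_k=0$ and $\pi_1dc_k=\pi_0dh_1^{(k)}$ fix the remaining brackets, which gives (\ref{pi}). By (\ref{gz}),
\[
\{h_i^{(k)},h_j^{(l)}\}_{\pi_0}=\{h_i^{(k)},h_{j-1}^{(l)}\}_{\pi_1}=\{h_{i+1}^{(k)},h_{j-1}^{(l)}\}_{\pi_0}.
\]
Iterating until we meet $c_l$ or $h^{(k)}_{n_k+1}=0$ proves involution. For any functions in involution, (\ref{pi}) gives
\[
\pi_1dh_i^{(k)}-\pi_0dh_{i+1}^{(k)}
=\Pi_0\Big(N^*d_xh_i^{(k)}-d_xh_{i+1}^{(k)}+\sum_l\frac{\partial h_i^{(k)}}{\partial c_l}\,d_xh_1^{(l)}\Big),\quad i\ge1 .
\]
So for such functions (\ref{gz}) is equivalent to (\ref{E}).

For the converse it remains to check the Jacobi identity. The determinant of $[\partial h^{(k)}(\lambda)/\partial c_l]$ is a monic polynomial of degree $n$ in $\lambda$. Hence, at a given point and for all but finitely many $\lambda$, the functions $x,h^{(1)}(\lambda),\dots,h^{(m)}(\lambda)$ are local coordinates. By (L1) and (L2), in these coordinates $\pi_\lambda=(\Pi_1-\lambda\Pi_0)\oplus0$, which is Poisson. The Schouten bracket $[\pi_\lambda,\pi_\lambda]$ is polynomial in $\lambda$, so it vanishes identically.

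Finally, let $d_xh$ have rank $n$ and let $\alpha\in\ker\pi_\lambda$. Pairing $\pi_\lambda\alpha=0$ with $dh_{i-1}^{(k)}$ shows that $\alpha$ annihilates $X_i^{(k)}-\lambda X_{i-1}^{(k)}$, where $X_0^{(k)}=0$. So $\alpha$ annihilates all $X_i^{(k)}$ and lies in the $(n+m)$-dimensional span of $dh$ and $dc$. The tensor $\pi_\lambda$ maps this span onto the $n$-dimensional span of the $X_i^{(k)}$. Therefore $\dim\ker\pi_\lambda=m$.
\end{proof}

Setting $c=0$ in (\ref{E}) gives (\ref{chainm}), which is the ``only if'' part of Theorem 1. Also, if $h$ is a lift of any type, then $h(x,E^TC)-JC$, with $C\in\R^n$, is a lift of type $(1,\dots,1)$. To exclude all lifts it therefore suffices to exclude this type.

\subsection*{Residues along curves}

We treat two cases together. Either $\K=\R$, all maps are smooth and $B$ is a bounded open interval, or $\K=\C$, all maps are holomorphic and $B$ is an open disc. The parameter $z$ varies near a point $z_0$ of a manifold, and $\lambda$ varies near $\bar B$. For a quotient of two functions of $\lambda$, $\Res$ denotes the sum of its residues in $B$. In the smooth case these are computed from Taylor series at the zeros of the denominator.

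\begin{lemma}
Let $A(z,\lambda)$ be a $d\times d$ matrix such that $A(z_0,\lambda)=A_0$ is independent of $\lambda$ and has its spectrum in $B$. If $\K=\R$, assume that all eigenvalues of every $A(z,\lambda)$ are real. Put $\delta=\det(\lambda-A)$. Then, for $z$ near $z_0$:
\begin{itemize}
\item[(i)] for each function $f(z,\lambda)$, $\Res(f/\delta)$ is smooth (holomorphic) in $z$, and $\partial_z\Res(f/\delta)=\Res\partial_z(f/\delta)$;
\item[(ii)] every map $v:B\to\K^d$ is congruent to exactly one constant vector modulo maps of the form $(\lambda-A(z,\lambda))u(\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply the preparation theorem of Malgrange \cite{Mal} (of Weierstrass if $\K=\C$) at each eigenvalue of $A_0$. It gives $\delta=\theta P$, where $\theta$ has no zeros, $P$ is a monic polynomial of degree $d$ in $\lambda$, and $P(z_0,\lambda)=\det(\lambda-A_0)$. We claim that all roots of $P(z,\cdot)$ lie in $B$. For $\K=\C$ this follows by continuity.

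For $\K=\R$ we use a standard multiplicity argument for polynomials with real roots (cf.\ \cite{AKLM}). Fix $z$, and let $\rho_1(\lambda)\le\dots\le\rho_d(\lambda)$ be the eigenvalues of $A(z,\lambda)$. They are continuous and take values in $B$, so each function $\lambda-\rho_j(\lambda)$ has a zero in $B$. For such a zero $\nu$ put $I_\nu=\{j:\rho_j(\nu)=\nu\}$. Near $\nu$ the function
\[
\sum_{j\in I_\nu}(\rho_j(\lambda)-\nu)^2=\frac1{2\pi i}\oint_{|\zeta-\nu|=\varepsilon}(\zeta-\nu)^2\operatorname{tr}(\zeta-A(z,\lambda))^{-1}d\zeta
\]
is smooth and nonnegative, and it vanishes at $\nu$. It is therefore $O((\lambda-\nu)^2)$. Thus $\lambda-\rho_j(\lambda)=O(|\lambda-\nu|)$ for $j\in I_\nu$, and $\delta$ vanishes at $\nu$ to order at least $|I_\nu|$. Every $j$ lies in some $I_\nu$, so $\delta$ has at least $d$ zeros in $B$, counted with multiplicity. This proves the claim.

The division theorem at each eigenvalue of $A_0$, together with the Chinese remainder theorem, gives $f/\delta=q+r/P$. Here $q$ and $r$ are smooth (holomorphic), and $r$ is polynomial in $\lambda$. By the claim, $\Res(f/\delta)=\frac1{2\pi i}\oint r/P\,d\lambda$ over a large fixed circle. The same formula holds with $f/\delta$ and $r/P$ replaced by their $z$-derivatives. This proves (i).

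The image of $\lambda-A$ contains all multiples of $\delta$. So the quotient in (ii) can be computed from Taylor series at the zeros of $\delta$. By the Smith normal form its dimension is the number of these zeros, which is $d$. The map $v\mapsto\Res(\lambda-A)^{-1}v$ is well defined on the quotient. On constant vectors it is the identity at $z_0$, hence invertible near $z_0$ by (i). So the constants inject into the quotient, and (ii) follows.
\end{proof}

Fix $x_0\in M$ and choose $B$ containing the spectrum of $N(x_0)$. If $\K=\R$, assume that $N$ has real spectrum everywhere. A \emph{family of curves} is a map $\xi(z,\lambda)=\xi_\lambda(z)\in M$, defined for $z$ near $z_0$ in a manifold $\mathcal P$, with $\xi(z_0,\lambda)=x_0$ for all $\lambda$.

Let $Q_z$ be the space of vector fields along the curve $\xi(z,\cdot)$ modulo those of the form $(\lambda-N)u$. By Lemma 1, applied in a chart to $A=N\circ\xi$, we have $\dim Q_z=2n$. Multiplication by $\lambda$ acts on $Q_z$. Define
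\[
\kappa_z:T_z\mathcal P\to Q_z,\qquad \kappa_z(w)=[\partial_w\xi].
\]

\begin{lemma}
Suppose that on a submanifold $\mathcal P_0\ni z_0$ the curves are constant, and that $\xi:\mathcal P_0\to M$ is a local diffeomorphism. Then $\kappa_z$ is onto, and there is a unique germ of a submersion $\tau:\mathcal P\to M$ with
\[
\tau|_{\mathcal P_0}=\xi,\qquad \ker d\tau=\ker\kappa .
\]
It satisfies $\tau^*\omega=\Res\xi_\lambda^*\omega_\lambda$. The isomorphism $Q_z\to T_{\tau(z)}M$ induced by $d\tau$ takes multiplication by $\lambda$ to $N$.
\end{lemma}

\begin{proof}
The skew form $\sigma(u,v)=\Res\omega_\lambda(u,v)$ descends to $Q_z$, because $\omega_\lambda((\lambda-N)u,v)$ has no poles. Consider the two-forms
\[
\Omega=\Res\xi_\lambda^*\omega_\lambda=\sigma(\kappa\,\cdot,\kappa\,\cdot),\qquad
\Omega'=\Res\lambda\,\xi_\lambda^*\omega_\lambda=\sigma(\lambda\kappa\,\cdot,\kappa\,\cdot)
\]
on $\mathcal P$. They are closed by Lemma 1(i), since $\omega_\lambda$ is closed. For a constant curve, $\Res(\lambda-N)^{-1}=I$ and $\Res\lambda(\lambda-N)^{-1}=N$. So on $\mathcal P_0$ the two forms restrict to $\xi^*\omega$ and $\xi^*\big(\omega(N\cdot,\cdot)\big)$.

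It follows that $\Omega$ has rank at least $2n$ near $z_0$. Since $\dim Q_z=2n$, the map $\kappa$ is onto, $\sigma$ is nondegenerate and $\ker\Omega=\ker\kappa$. The kernel of a closed two-form of constant rank is integrable, and here it is complementary to $T\mathcal P_0$. The map $\tau$ is necessarily the projection onto $\mathcal P_0$ along its leaves, followed by $\xi$.

Both $\Omega$ and $\Omega'$ are closed and annihilated by $\ker\kappa$. Each is therefore the pull-back of its restriction to $\mathcal P_0$:
\[
\Omega=\tau^*\omega,\qquad \Omega'=\tau^*\big(\omega(N\cdot,\cdot)\big).
\]
Comparing these two identities gives the last assertion.
\end{proof}

\subsection*{Proof of Theorem 1}

We first work near a point $x_0$, in case (a) or in the holomorphic case. Complete $a=H$ to local coordinates $(a,y)$ on $M$.

\medskip\noindent\emph{Existence.} Let $\mathcal P$ have coordinates $z=(b,y,c)\in\K^n\times\K^n\times\K^m$. In the coordinates $(a,y)$ define
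\begin{equation}\label{family}
\xi(b,y,c;\lambda)=(b+\lambda Ec,\ y).
\end{equation}
Lemma 2 applies with $\mathcal P_0=\{c=0\}$. The pair $(\tau,c)$ is a local diffeomorphism from $\mathcal P$ to $M\times\K^m$. We define $h(x,c)$ to be the function $b$ written in these coordinates:
\[
h(\tau(z),c)=b .
\]
Condition (L3) holds because $\tau=\xi$ on $\mathcal P_0$.

A level set of $h(\cdot,c)$ is the image under $\tau$ of a submanifold on which only $y$ varies. Each $\xi_\lambda$ maps this submanifold into a level set of $H$. The form $\omega_\lambda$ vanishes on $\ker dH$, since $\ker dH$ is Lagrangian and $N$-invariant. By Lemma 2, $\tau^*\omega$ vanishes on the submanifold. Thus the level sets of $h(\cdot,c)$ are Lagrangian, and the functions $h$ are in involution.

To prove (\ref{E}), apply Lemma 1 to $A=F\circ\xi$. For $v:B\to\K^n$ let $\langle v\rangle$ be the constant vector congruent to $v$. There is a matrix $\tilde F(z)$ such that $\langle\lambda v\rangle=\tilde F\langle v\rangle$ for all $v$.

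Since $dH\circ(\lambda-N)=(\lambda-F)\,dH$, the map $u\mapsto\langle dH(u)\rangle$ descends to $Q_z$. By Lemma 2 it becomes a linear map
\[
\beta:T_{\tau(z)}M\to\K^n,\qquad \beta\circ N=\tilde F\beta .
\]
Evaluating it on $\kappa(w)$ and using (\ref{family}) gives $\beta\circ d\tau=db+\tilde FE\,dc$. On the other hand, $db=d_xh\circ d\tau+h_c\,dc$. Hence
\[
\beta=d_xh,\qquad h_c=-\tilde FE,\qquad N^*d_xh=\tilde F\,d_xh .
\]
For a constant vector $v=(I-EE^T)v'$, relation (\ref{chainm}) gives $Fv=Jv'$ along the whole curve. Therefore
\[
\tilde Fv=\langle\lambda v\rangle=\langle Fv\rangle=Jv' .
\]
So $\tilde F=J+\tilde FEE^T=J-h_cE^T$. This is (\ref{E}), and Proposition 1 supplies the lift.

\medskip\noindent\emph{Uniqueness.} Let $g(x,c')$ be any solution of (\ref{E}) near $(x_0,0)$ with $g(x,0)=H(x)$. Put $F_g=J-g_{c'}E^T$, so that $g_{c'}=-F_gE$. Since $d_xg$ has rank $n$, the eigenvalues of $F_g$ are eigenvalues of $N$.

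On the space with coordinates $(b,y,c,c')$ define a family of curves by
\begin{equation}\label{family2}
g(\xi,c')=b+\lambda Ec,\qquad y(\xi)=y .
\end{equation}
Lemma 2, with $\mathcal P_0=\{c=c'=0\}$, gives a map $\tau$. The functions $(\tau,c,c')$ are coordinates, so we may write $b=b(x,c,c')$.

On $c'=0$ the family is (\ref{family}). By the uniqueness in Lemma 2, $b(x,c,0)=h(x,c)$. On $c=0$ the curves are constant, so $\ker\kappa=\ker d\xi$ there by Lemma 1(ii). Again by uniqueness $\tau=\xi$ on $c=0$, and hence $b(x,0,c')=g(x,c')$.

Now take $w$ with $d\tau(w)=0$ and $dc(w)=-dc'(w)=e$. Then $\partial_w\xi=(\lambda-N)u$ for some $u$. Differentiating (\ref{family2}) along $w$ gives
\[
(\lambda-F_g)\,d_xg(u)=db(w)+(\lambda-F_g)Ee .
\]
The vector $db(w)$ does not depend on $\lambda$, so it vanishes by Lemma 1(ii) applied to $A=F_g(\xi,c')$. Thus $b$ depends on $c$ and $c'$ only through $c+c'$, and $g=h$.

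\medskip\noindent\emph{Conclusion.} Real analytic data are complexified locally. The holomorphic solution is real, because $\overline{h(\bar x,\bar c)}$ is also a solution. In all cases the local solutions agree as germs along $M\times\{0\}$. By paracompactness they define a solution on a neighbourhood of $M\times\{0\}$. \qed

\subsection*{Proof of Theorem 2}

Sufficiency follows from Theorem 1. For necessity, let $N(x_0)$ have an eigenvalue $\rho$ with $\operatorname{Im}\rho>0$, of multiplicity $2r$.

We use two results on Nijenhuis operators \cite[Section 3]{BKM}. Near any point, such an operator splits into a direct product according to any factorization of its characteristic polynomial into coprime real factors. An operator without real eigenvalues is holomorphic for a canonical complex structure.

These give complex functions $f=(f_1,\dots,f_{2r})$ near $x_0$ with $N^*df=L(f)\,df$, where $L$ is holomorphic. Their differentials span the spectral subbundle $\mathcal E$ of $N^*$ for the eigenvalues near $\rho$.

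Suppose that $h$ is a lift of type $(1,\dots,1)$, and let $\mathcal H$ be the complex span of $d_xh$. By (\ref{control}), $\mathcal E\cap\mathcal H$ has rank $r$. Split $f=(u,v)\in\C^r\times\C^r$ so that $dv$ is a basis of $\mathcal E/(\mathcal E\cap\mathcal H)$ near $(x_0,0)$.

Modulo $\mathcal H$, the forms $dv$ and $d\bar v$ lie in different spectral subspaces. So $d_xh,dv,d\bar v$ are independent, while $du$ is a combination of $d_xh$ and $dv$. Consequently
\[
u=G(h,c,v),\qquad G_{\bar v}=0,
\]
for a smooth function $G$. The rows of $G_h\,d_xh=du-G_v\,dv$ form a basis of $\mathcal E\cap\mathcal H$. Comparing coefficients of $du$, we find that $N^*$ acts in this basis by the matrix
\[
A=L_{uu}(G,v)-G_vL_{vu}(G,v),
\]
where $L_{uu}$ and $L_{vu}$ are blocks of $L$. This matrix has no real eigenvalues.

Equation (\ref{E}) now gives $-G_hh_c=AG_h$. Since $u$ does not depend on $c$, we also have $G_c+G_hh_c=0$. Hence $G$ solves the analytic first-order system
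\begin{equation}\label{ell}
G_{\bar v}=0,\qquad G_{c_j}=A(G,v,G_v)\,G_{h_j},\quad j=1,\dots,n .
\end{equation}

The linearization of (\ref{ell}) has injective symbol $S$. Indeed, take a real covector with components $(\eta,\vartheta,\zeta)$ dual to $(h,c,v)$, and a vector $e\ne0$ in the kernel of the symbol. The first equations force $\zeta=0$. The others then read $(\vartheta_j-\eta_jA)e=0$, which forces $\eta=\vartheta=0$.

Write (\ref{ell}) in real form and apply to it the constant-coefficient operator whose symbol is $S^T$ at the base point. The result is a determined analytic system of second order with symbol $S^TS$ at that point, so it is elliptic nearby. Smooth solutions of analytic elliptic systems are analytic \cite{Mor}. Thus $G$ is real analytic.

On the submanifold $v=v(x_0)$ we have $u=U(H)$ for a smooth function $U$ with $dU\ne0$, and $U$ is defined without reference to a lift. We have shown that if a lift exists, then $U=G(\cdot,0,v(x_0))$ is analytic at $H(x_0)$.

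Replacing $H$ by $\phi\circ H$ replaces $U$ by $U\circ\phi^{-1}$. If $U$ is not analytic, take $\phi=\mathrm{id}$. Otherwise take $\phi$ with $\phi-\mathrm{id}$ flat at $H(x_0)$ and with $U\circ\phi^{-1}\ne U$ as germs, which is possible since $dU\ne0$. In either case $U\circ\phi^{-1}$ is not analytic, and $\phi\circ H$ has no lift. \qed

\subsection*{Proof of Theorem 3}

Work in a complex neighbourhood $V$ of a point $x_0$, with critical set $\Sigma$. Theorem 1 gives a holomorphic solution
\[
h=\sum_\alpha h_\alpha(x)c^\alpha
\]
near $(V\setminus\Sigma)\times\{0\}$. Since $\Sigma$ has codimension at least two, each $h_\alpha$ extends holomorphically to $V$.

Choose coordinates $(x',x_{2n})$ centred at $x_0$ such that the last axis meets $\Sigma$ in a discrete set. For suitable small $\varepsilon$ and $r$, the compact set
\[
K=\{|x'|\le\varepsilon,\ |x_{2n}|=r\}
\]
misses $\Sigma$. Cauchy's estimates give $|h_\alpha|\le C\varrho^{-|\alpha|}$ on $K$ for some $C,\varrho>0$. By the maximum principle in $x_{2n}$, the same bound holds for $|x'|\le\varepsilon$, $|x_{2n}|\le r$. So the series converges near $(x_0,0)$.

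Involution and (\ref{E}) hold there by analytic continuation, and Proposition 1 applies. The coefficients $h_\alpha$ are uniquely determined on the dense set $V\setminus\Sigma$. This gives uniqueness, and reality and gluing follow as in Theorem 1. \qed

\subsection*{Lifts and separation relations}

When separation coordinates exist, the lift is explicit. Part (i) below is the nonlinear version of the extended separation relations of \cite{B}.

\begin{proposition}
Let $\Pi_0,\Pi_1$ be the pair (\ref{std}).
\begin{itemize}
\item[(i)] If $H$ satisfies smooth relations (\ref{block}), then a lift is defined by
\begin{equation}\label{ext}
\varphi_i\big(\lambda_i,\mu_i,h^{(1)}(\lambda_i),\dots,h^{(m)}(\lambda_i)\big)=0,\qquad i=1,\dots,n .
\end{equation}
\item[(ii)] Let $x_0$ be a point, possibly critical, at which the $\lambda_i$ are distinct and some $n\times n$ minor of $dH$ has nonzero Taylor series. If $H$ has a lift near $x_0$, then it satisfies relations (\ref{sep}) near $x_0$. Moreover $F$ extends to $x_0$, and $\partial\varphi_i/\partial H$ at $x_0$ is a left eigenvector of $F(x_0)$ with eigenvalue $\lambda_i$.
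\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $S$ be the Jacobian of (\ref{ext}) with respect to $h$. It is invertible near $c=0$, so $h$ is well defined. The $i$-th row of $S\,d_xh$ is a combination of $d\lambda_i$ and $d\mu_i$. This gives involution and $N^*d_xh=S^{-1}\Lambda S\,d_xh$. The form of $h^{(k)}(\lambda)$ gives $\Lambda S(I-EE^T)=SJ$ and $Sh_c=-\Lambda SE$. Hence $S^{-1}\Lambda S=J-h_cE^T$.

(ii) We may assume $m=n$. The hypothesis on the minor makes $d_xh$ of rank $n$ on a dense set near $(x_0,0)$. By (\ref{control}) and continuity, $\tilde F=-h_c$ has the simple eigenvalues $\lambda_i$ there. Let $\ell_i$ be smooth left eigenvectors, and put $w=h+\lambda_ic$. Then
\[
dw=d_xh+c\,d\lambda_i+(\lambda_i-\tilde F)\,dc .
\]
By (\ref{E}), $\ell_i\,dw$ is a combination of $d\lambda_i$ and $d\mu_i$. Also $\lambda_i-\tilde F$ has rank $n-1$. So the map $(\lambda_i,\mu_i,w):\mathcal M\to\R^{n+2}$ has constant rank $n+1$. Locally its image is a hypersurface $\varphi_i=0$, with $\partial\varphi_i/\partial w$ a nonzero multiple of $\ell_i$. The $\ell_i$ are independent, so setting $c=0$ gives (\ref{sep}).
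\end{proof}

For affine $\varphi_i$, equations (\ref{ext}) give $h=H-FEc$, which is the lift of \cite{B}. By Theorem 1 it is the only lift of its type near regular points.

\section{Examples}

The first example lies outside the St\"ackel class and has a change of Jordan type. The other two show that the hypotheses of the theorems cannot be dropped.

\medskip\noindent\textbf{Example 1.} Take $n=m=2$ and the separation curve
\[
(\lambda-H_1)^2+(\mu-H_2)^2=1 .
\]
Thus $H$ is the centre of a unit circle through the points $(\lambda_1,\mu_1)$ and $(\lambda_2,\mu_2)$.

No change of integrals makes these relations affine. Such a change would straighten the arcs of unit circles in the $H$-plane, which solve $y''=\pm(1+y'^2)^{3/2}$. But a point transformation takes $y''=0$ to an equation whose right-hand side is a polynomial of degree at most three in $y'$.

Introduce canonical coordinates by
\[
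q_1=\lambda_1+\lambda_2,\qquad q_2=\tfrac12(\lambda_1^2+\lambda_2^2),\qquad \mu_i=p_1+p_2\lambda_i .
\]
Then
\[
\Pi_1=\begin{pmatrix}0&L\\-L^T&0\end{pmatrix},\qquad
L=\begin{pmatrix}0&1\\q_2-\frac12q_1^2&q_1\end{pmatrix}.
\]
Put $D=q_2-\frac14q_1^2$, $\alpha=1-c_1$ and $\beta=p_2-c_2$. The extended curve (\ref{ext}) is $(\alpha\lambda-h_1)^2+(\mu-c_2\lambda-h_2)^2=1$, and it gives
\[
h_1=\tfrac12\alpha q_1-\beta t,\qquad h_2=p_1+\tfrac12\beta q_1+\alpha t,\qquad
t=\sqrt{(\alpha^2+\beta^2)^{-1}-D}.
\]
By analytic continuation from $D>0$, these functions define a lift on the connected domain $\alpha>0$, $D<(\alpha^2+\beta^2)^{-1}$. The domain contains points with $D=0$, where $N$ has Jordan blocks, and points with $D<0$, where its eigenvalues are not real. The lift is not affine in the Casimirs.

\medskip\noindent\textbf{Example 2.} Near the origin of $\C^2=\R^4$ let $\omega=\operatorname{Re}(dq\wedge dp)$, and let $N$ be multiplication by $i$. Take a smooth function $\gamma:\C\to\C$ that is not real analytic at $0$. The complex lines
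\[
p=a+\gamma(a)q,\qquad a\in\C,
\]
form a Lagrangian and $N$-invariant foliation.

Let $H$ be any pair of independent functions defining it, and suppose that $H$ has a lift. In the proof of Theorem 2 we may take $u=p$ and $v=q$. Then $G(H,0,q)=a+\gamma(a)q$ is analytic. So $a$ and $\gamma(a)$ are analytic functions of $H$, and $\gamma$ is analytic, a contradiction. For this foliation, \emph{no} choice of integrals has a lift.

\medskip\noindent\textbf{Example 3.} Take the pair (\ref{std}) with $n=2$, near the point $x_0$ where $\lambda_1=\mu_1=\mu_2=0$ and $\lambda_2=1$. Consider two systems:
\[
\text{(A)}\quad H_1=\mu_1^2,\quad H_2=\mu_2-\mu_1^3;\qquad\qquad
\text{(B)}\quad H_1=\lambda_1\mu_1,\quad H_2=\mu_2-\gamma .
\]
Here $\gamma=\exp(-1/(\lambda_1\mu_1))$ for $\lambda_1,\mu_1>0$, and $\gamma=0$ otherwise. Both systems are in bi-involution and have a smooth control matrix with $F(x_0)=\operatorname{diag}(0,1)$. System (A) is polynomial, with a critical set of codimension one. System (B) is smooth, with a non-degenerate hyperbolic singularity.

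If either had a lift, Proposition 2(ii) would make $H_2$ a function of $\lambda_2,\mu_2,H_1$ near $x_0$. The map $(\lambda_1,\mu_1)\mapsto(-\lambda_1,-\mu_1)$ preserves these three functions and changes $H_2$ at points arbitrarily close to $x_0$. So neither system lifts. Theorem 3 thus needs both the codimension condition and analyticity.

\section{Summary}

Away from critical points, restriction to $c=0$ is a bijection between GZ systems that project to a given pair $\Pi_0,\Pi_1$ and quasi-bi-Hamiltonian chains of the same type. This holds for every analytic pair and for every smooth pair with real spectrum. The St\"ackel theorem of \cite{B} is the case of a diagonal recursion operator and affine separation relations.

For a smooth pair with a non-real eigenvalue, some choice of integrals always fails to lift. For analytic systems the lift extends over all non-degenerate singularities. The lift is constructed near $c=0$, and we have not addressed which choice of integrals minimizes the number of chains for a given foliation.

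\end{document}
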